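\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{ex}{Example}
\newtheorem{conv}{Convention}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\mpl}{mpl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\begin{frontmatter}
\title{Classification of indecomposable involutive solutions of the Yang-Baxter
equation with a Z-group permutation group or with square-free size}
\author{Claude}
\date{Autonomous unpublished manuscript}

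\begin{abstract}
We first describe, in terms of commutative nilpotent rings, the finite
indecomposable involutive non-degenerate set-theoretic solutions of the
Yang-Baxter equation whose permutation group has abelian Sylow subgroups. When
the Sylow subgroups are cyclic we give an explicit classification, with no
assumption on parity or regularity: the solutions of size $n$ correspond to
certain classes of units modulo $n$. We then classify, recursively and without
repetitions, all the indecomposable solutions of square-free size, whatever
their permutation group, and we find an asymptotic formula for their number.
\end{abstract}

\begin{keyword}
set-theoretic solution\sep Yang-Baxter equation\sep brace\sep cycle set
\MSC[2020] 16T25\sep 81R50\sep 20N02\sep 20D20
\end{keyword}
\end{frontmatter}

\section*{Introduction}

Let $X$ be a non-empty set. A map $r:X\times X\to X\times X$ is a
\emph{set-theoretic solution of the Yang-Baxter equation} if
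\[
(r\times\id_X)(\id_X\times r)(r\times\id_X)
=(\id_X\times r)(r\times\id_X)(\id_X\times r).
\]
It is \emph{involutive} if $r^2=\id$, and \emph{non-degenerate} if the maps
$\tau_x$ and $\rho_y$ defined by $r(x,y)=(\tau_x(y),\rho_y(x))$ are bijective.
All our solutions are finite, involutive and non-degenerate. The classification
problem goes back to Drinfel'd \cite{Dr}. Since the work of Etingof, Schedler
and Soloviev \cite{ESS}, much of the effort has gone into the
\emph{indecomposable} solutions, those for which the \emph{permutation group}
generated by the $\tau_x$ is transitive. If this group is regular, the solution
is called \emph{uniconnected}.

One line of research fixes the permutation group. Bachiller, Ced\'o and Jespers
\cite{BCJ} and Rump \cite{Ru20} reduced the problem to the study of left braces.
Cyclic groups were treated by Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio
\cite{JPZ}, and abelian groups by Castelli and Trappeniers \cite{CT}. Castelli
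\cite{Ca} classified the uniconnected solutions of odd size whose permutation
group is a \emph{Z-group}, that is, a group with cyclic Sylow subgroups, and
deduced the list of the uniconnected solutions of odd square-free size. Parts of
the even case followed. Rump \cite{Ru23} dealt with left braces whose additive
or multiplicative group is cyclic. Castelli and Ram\'irez \cite{CR} showed that
a Z-group forces an indecomposable solution to be uniconnected if its Sylow
$2$-subgroups do not have order $4$, and they settled the groups of square-free
order, the dihedral groups of twice odd order and the minimal non-cyclic groups.

A second line fixes the size. Ced\'o and Okni\'nski \cite{CO} proved that
indecomposable solutions of square-free size have finite multipermutation level.
Together with \cite{JP}, this gives the classification for a product of two
primes (see also \cite{DS}). Dietzel \cite{Di} showed that coprime extensions,
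from which all these solutions are built, are twisted extensions, and he
described the solutions whose size is a product of three distinct primes. As far
as we know, the number $N(n)$ of indecomposable solutions of square-free size
$n$, up to isomorphism, has been determined only when $n$ has at most two prime
factors.

In this paper we remove the hypotheses ``odd'' and ``uniconnected'' from both
classifications of \cite{Ca}. In either case the permutation group has abelian
Sylow subgroups, and in Theorem \ref{thm:A} we describe all the indecomposable
solutions with this property, and their isomorphisms, by means of commutative
nilpotent rings. In this generality the result is a reduction to commutative
algebra and not a list. For Z-groups we obtain a list (Theorem \ref{thm:Z}).
Every solution of size $n$ is given by a formula depending on one unit $u$
modulo $n$. Two such units $u,u'$ give isomorphic solutions exactly when
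$u'=u^j$ with $j\equiv1$ modulo $\gcd(u-1,n)$. The number of solutions and their
multipermutation levels follow.

In the last two sections we consider all the indecomposable solutions of
square-free size $n$. Theorem \ref{thm:sq} lists each of them exactly once, by a
recursion on the number of prime factors. It gives an explicit formula for
three primes, from which $N(30)=102620$. It also gives
\[
N(n)\sim \frac{p^{m}-1}{p-1}\ \sum_{a\mid m}\
\prod_{\substack{\ell\mid a\\ \ell\text{ prime}}}
\frac{\gcd(m/a,\ell-1)-1}{\ell},\qquad m=\frac np,
\]
as $n\to\infty$ through all square-free integers (Theorem \ref{thm:asy}). Here
$p=3$ if $3\mid n$, and otherwise $p$ is the least prime factor of $n$.

\section{Cycle sets: definitions and notation}

We work with cycle sets, so we begin by fixing the terminology.

\begin{defin}[\cite{Ru05}]
A \emph{cycle set} is a non-empty set $X$ with a binary operation such that
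every map $\sigma_x:y\mapsto x\cdot y$ is bijective and
$(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)$ for all $x,y,z\in X$.
\end{defin}

All cycle sets in this paper are finite. Put $\tau_x:=\sigma_x^{-1}$. By
\cite{Ru05}, the formula $r(x,y)=(\tau_x(y),\tau_x(y)\cdot x)$ is a bijection
between cycle sets and solutions which respects isomorphisms. The
\emph{permutation group} $\GG(X)$ is generated by the $\sigma_x$. We call $X$
\emph{indecomposable} if $\GG(X)$ is transitive and \emph{uniconnected} if it is
regular.

The \emph{retraction} $\Ret(X)$ is the quotient cycle set obtained by
identifying $x$ and $y$ when $\sigma_x=\sigma_y$. The \emph{multipermutation
level} $\mpl(X)$ is the least $k\geq0$ such that $|\Ret^k(X)|=1$.

\section{Left braces: definitions and known results}

Here we collect what we need from the theory of left braces, for which we refer
to \cite{Ru07,CJO}. All left braces will be finite.

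\begin{defin}
A \emph{left brace} is a set $A$ with an abelian group law $+$ and a group law
$\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$ for all $a,b,c\in A$. It is
\emph{trivial} if the two laws coincide.
\end{defin}

We write $a^{\circ j}$ for the powers of $a$ in $(A,\circ)$ and $a^-$ for its
inverse. The maps $\lambda_a(b):=-a+a\circ b$ define an action of $(A,\circ)$ by
automorphisms of $(A,+)$. A \emph{left ideal} is a $\lambda$-invariant additive
subgroup $L$. It is also a multiplicative subgroup, and $a+L=a\circ L$ for all
$a$. It is an \emph{ideal} if it is normal in $(A,\circ)$. The \emph{socle}
$\Soc(A):=\ker\lambda$ is an ideal and a trivial left brace.

Additive Hall subgroups are left ideals. Hence they are Hall subgroups of
$(A,\circ)$, and this group is solvable. The left braces with abelian
multiplicative group are the commutative nilpotent rings, with the
\emph{adjoint} group law $a\circ b=a+b+ab$. The socle of such a ring is its
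annihilator.

If a left brace $Q$ acts by automorphisms on a left brace $P$, the
\emph{semidirect product} $P\rtimes Q$ has componentwise addition and
multiplicative group $(P,\circ)\rtimes(Q,\circ)$. Thus
\begin{equation}\label{eq:semi}
\lambda_{(x,h)}(x',h')=(\lambda_x({}^hx'),\lambda_h(h')).
\end{equation}

\begin{lemma}[Section 2, \cite{CO}]\label{lem:semi}
Suppose that $(A,+)$ is the direct sum of an ideal $P$ and a left ideal $Q$.
Then $\lambda_h(x)=h\circ x\circ h^-$ for $h\in Q$ and $x\in P$, and
$(x,h)\mapsto x\circ h=x+h$ is an isomorphism $P\rtimes Q\to A$ for this action.
\end{lemma}

\begin{prop}[\cite{CJO,BCJ}]\label{prop:act}
\begin{itemize}
\item[1)] For a cycle set $X$, the group $\GG(X)$ is the multiplicative group of
a left brace which is additively generated by the $\tau_x$ and satisfies
$\lambda_a(\tau_x)=\tau_{a(x)}$. An isomorphism $F:X\to X'$ induces an
isomorphism of left braces $a\mapsto FaF^{-1}$, which sends $\tau_x$ to
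$\tau_{F(x)}$.
\item[2)] Let the multiplicative group of a left brace $A$ act faithfully and
transitively on a set $X$. Let $(\tau_x)_{x\in X}$ be additive generators of $A$
with $\lambda_a(\tau_x)=\tau_{a(x)}$. Then $x\cdot y:=\tau_x^-(y)$ defines an
indecomposable cycle set, and $\GG(X)=A$ as left braces.
\end{itemize}
\end{prop}

A \emph{transitive cycle base} of $A$ is a $\lambda$-orbit which generates
$(A,+)$. Let $x$ belong to such an orbit, and let $K$ be a core-free subgroup of
$(A,\circ)$ with $\lambda_k(x)=x$ for all $k\in K$. We denote by $X(A,x,K)$ the
cycle set on the left cosets of $K$ given by $\tau_{a\circ K}:=\lambda_a(x)$.

\begin{prop}[Theorems 3.1 and 4.1, \cite{BCJ}]\label{prop:BCJ}
Every indecomposable cycle set $X$ is isomorphic to some $X(A,x,K)$ with
$A=\GG(X)$. Moreover, $X(A,x,K)\cong X(A',x',K')$ if and only if there are an
isomorphism of left braces $\psi:A\to A'$ and $z\in A'$ such that
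$\psi(x)=\lambda_z(x')$ and $\psi(K)=z\circ K'\circ z^-$.
\end{prop}

\section{Permutation groups with abelian Sylow subgroups}

In this section $G$ is a finite solvable group with abelian Sylow subgroups.
Such a group is always the multiplicative group of a left brace \cite{CJO2}. We
find all these left braces, and then the corresponding cycle sets. The argument
treats one prime at a time by means of Hall subgroups. A local criterion of this
kind, for the existence of a left brace on a given group, is used in \cite{CV}.

For each prime $p$ dividing $|G|$, fix a Hall $p'$-subgroup $L_p$ and put
$V_p:=O_p(G/O_{p'}(G))$. By the Hall--Higman lemma \cite[Section 9.3]{Ro}, $V_p$
contains its centralizer in $G/O_{p'}(G)$. So it is the Sylow $p$-subgroup of
this quotient, and the image of $L_p$ is a complement to it. For $a\in G$, let
$\pi_p(a)$ be the unique element of $V_p$ in the image of $aL_p$. The group $G$
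acts by conjugation on the abelian group $V:=\prod_pV_p$, whose law we denote by
$\circ$. The map $\pi:=(\pi_p)_p:G\to V$ satisfies
\begin{equation}\label{eq:cocycle}
\pi(ab)=\pi(a)\circ{}^a\pi(b).
\end{equation}
It is bijective, because $\bigcap_pL_p$ is trivial and $|V|=|G|$.

\begin{defin}
A \emph{$G$-ring} is a commutative nilpotent ring $R$ on the set $V$, with
adjoint group $(V,\circ)$, on which $G$ acts by ring automorphisms. For $a\in G$
and $v\in R$ we put $\lambda^R_a(v):=(1+\pi(a))\,{}^av$. We denote by $G_R$ the
group $G$ together with the addition which makes $\pi$ additive.
\end{defin}

\begin{prop}\label{prop:rings}
The map $R\mapsto G_R$ is a bijection from the $G$-rings to the left braces with
multiplicative group $G$ whose additive Hall $p'$-subgroups are the $L_p$. Under
$\pi$, the map $\lambda_a$ of $G_R$ corresponds to $\lambda^R_a$.
\end{prop}

\begin{proof}
By \eqref{eq:cocycle} we have $\pi(ab)=\pi(a)+\lambda^R_a(\pi(b))$. Since
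$\lambda^R_a$ is additive, $G_R$ is a left brace with the stated
$\lambda$-action. The additive Hall $p'$-subgroup of $R$ is
$\prod_{q\neq p}V_q$, whose preimage is $L_p$. A ring is determined by its
addition and its adjoint group, so our map is injective.

Conversely, let $A$ be a left brace as in the statement, with additive Sylow
subgroups $A_p$. Each $A_p$ is a commutative nilpotent ring, and $\pi_p$
restricts to a group isomorphism $(A_p,\circ)\to V_p$. Use it to make $V_p$ a
ring, and let $R$ be the product of these rings. Since $a+L_p=a\circ L_p$, we
have $\pi_p(a)=\pi_p(a_p)$, where $a_p$ is the additive component of $a$ in
$A_p$. Hence $\pi$ is additive. For $l\in L_p$ and $x\in A_p$, the equality
$l\circ x=l+\lambda_l(x)$ gives
\[
{}^l\pi_p(x)=\pi_p(l\circ x)=\pi_p(\lambda_l(x)).
\]
So $L_p$ acts additively on $V_p$, hence by ring automorphisms. As $A_p$ acts
trivially on $V_p$ and $G=A_pL_p$, the ring $R$ is a $G$-ring, and $A=G_R$.
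\end{proof}

\begin{theor}\label{thm:A}
Let $R$ be a $G$-ring, $t\in R$ an element whose $G$-conjugates generate the
ring $R$, and $K$ a core-free subgroup of $G$ with $\lambda^R_k(t)=t$ for all
$k\in K$. Then
\[
aK\cdot bK:=\big(\pi^{-1}(\lambda^R_a(t))\big)^{-1}bK
\]
makes $G/K$ an indecomposable cycle set with permutation group $G$. Every
indecomposable cycle set with permutation group isomorphic to $G$ arises in this
way.

Two triples $(R,t,K)$ and $(R',t',K')$ give isomorphic cycle sets if and only if
there are $z\in G$ and $\psi\in\Aut(G)$ such that $\psi(L_p)=L_p$ for all $p$,
the induced map $\psi_V$ on $V$ is a ring isomorphism $R\to R'$,
$\psi_V(t)=\lambda^{R'}_z(t')$ and $\psi(K)=zK'z^{-1}$.
\end{theor}

\begin{proof}
By a theorem of Hall \cite[Section 9.2]{Ro}, any two choices of the family
$(L_p)_p$ are conjugate. So every left brace with multiplicative group $G$ is
isomorphic to some $G_R$. An isomorphism $G_R\to G_{R'}$ preserves each $L_p$.
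An automorphism $\psi$ of $G$ which preserves each $L_p$ satisfies
$\pi\psi=\psi_V\pi$, so it is additive exactly when $\psi_V$ is.

On $V_p$, the maps $\lambda^R_a$ with $a\in L_p$ are conjugations, and those with
$a$ in a Sylow $p$-subgroup are the multiplications by all the $1+v$,
$v\in V_p$. Thus the $\lambda^R$-invariant additive subgroups are the
$G$-invariant ideals. Hence $\pi^{-1}(t)$ lies in a transitive cycle base if and
only if the conjugates of $t$ generate $R$ as an ideal. In a nilpotent ring, a
set generates $R$ as an ideal, or as a ring, exactly when it spans $R/R^2$. Now
apply Proposition \ref{prop:BCJ}.
\end{proof}

\section{Classification of indecomposable cycle sets with a Z-group permutation
group}

For a Z-group the rings of the previous section have cyclic adjoint group, and
everything can be made explicit. These rings are known \cite{Ru07c,BCJ,JPZ}. We
need them together with a chosen generator, so we include a proof.

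Let $b\geq1$ and $v\in\Z/b\Z$. Suppose that every prime factor of $b$ divides
$v-1$, and that $v\equiv1\pmod4$ if $8\mid b$. Call a maximal prime power $p^k$
dividing $b$ \emph{exceptional} if $p^k=4$ and $v\equiv3\pmod 4$. To $p^k$ we
attach the ring $g\F_2[g]/(g^3)$ in the exceptional case, and otherwise the ring
$(\Z/p^k\Z)g$ with $g^2=(v-1)g$. Let $B(b,v)$ be the product of these rings, and
write again $g$ for the element with components $g$. Define
$f:\Z/b\Z\to\Z/b\Z$ by
\begin{equation}\label{eq:f}
\begin{aligned}
1+v+\dots+v^{f(i)-1}&\equiv v^i\pmod{p^k}&&\text{if $p^k$ is not exceptional},\\
f(i)&\equiv(-1)^i\pmod 4&&\text{if $p^k$ is exceptional}.
\end{aligned}
\end{equation}
The next proof shows that $f$ is well defined.

\begin{lemma}\label{lem:cyc}
Let $B=B(b,v)$.
\begin{itemize}
\item[1)] The element $g$ generates $(B,\circ)$, and
$\lambda_g^i(g)=g^{\circ f(i)}$. The order of $\lambda_g$ is that of $v$ modulo
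$b$, and $B^{j+1}$ has index $\gcd((v-1)^j,b)$ in $B$ for $j\geq0$.
\item[2)] Every pair consisting of a left brace and a generator of its
multiplicative group is isomorphic to exactly one pair $(B(b,v),g)$. If
$\gcd(j,b)=1$, then $(B,g^{\circ j})\cong(B(b,v^j),g)$.
\item[3)] An element of $B$ lies in a transitive cycle base if and only if it
generates $(B,\circ)$. The values of $f$ are exactly the residues congruent to
$1$ modulo $\gcd(v-1,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $b=p^k>1$.

1) In the exceptional case $g^{\circ2}=g^2$ and
$g^{\circ3}=g+g^2=\lambda_g(g)$, and the claims are immediate. Otherwise
$\lambda_g$ is the multiplication by $v$, we have $B^{j+1}=(v-1)^jB$, and
$g^{\circ j}=(1+v+\dots+v^{j-1})g$. If $p=2$, we can represent $v$ by an integer
congruent to $1$ modulo $4$. Then, for every $p$, the sum $1+v+\dots+v^{j-1}$
has the same $p$-adic valuation as $j$. Hence $g$ has multiplicative order
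$p^k$, and the claims follow.

2) Let $C$ be a left brace of size $p^k$ whose multiplicative group is generated
by $g$. It is a nilpotent ring generated by $g$. Suppose that $(C,+)$ is cyclic.
Then $C^2\subseteq pC$, so $g$ generates $(C,+)$ and $g^2=(v-1)g$ for a unique
residue $v\equiv1\pmod p$. If $4\mid p^k$ and $v\equiv3\pmod4$, then
$g\circ g\in4C$, so $g$ does not generate the adjoint group of $C/4C$. This
contradiction shows that $(C,g)$ is one of the non-exceptional pairs.

Suppose that $(C,+)$ is not cyclic. Then $C/pC$ has dimension at least $2$, so
$C$ maps onto $\bar C:=g\F_p[g]/(g^3)$, of size $p^2$. For odd $p$ we would have
$(1+g)^p=1$ in $\bar C$, so $p=2$. If $C\neq\bar C$, by nilpotency there is an
intermediate quotient of size $8$. The kernel of its map onto $\bar C$ has size
$2$, contains $2g$ and $g^3$, and is annihilated by $2$ and by $g$. In this
quotient $4g=2g^2=g^4=0$, so $(1+g)^4=1$, which is again impossible. Hence
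$(C,g)$ is the exceptional pair.

The last claim of 2) holds because $\lambda_{g^{\circ j}}=\lambda_g^j$, and in
the exceptional case because $3^j\equiv3\pmod4$.

3) The $\lambda$-orbit of $x$ is $x+Bx$. If it spans $B$, then $x$ generates the
non-trivial quotient $B/B^2$, and hence the cyclic $p$-group $(B,\circ)$.
Conversely, a generator $x$ of $(B,\circ)$ generates the ring, so its orbit is
$x+B^2=x\circ B^2$, which spans $B$. Taking $x=g$, the claim on $f$ follows from
the index of $B^2$.
\end{proof}

\begin{conv}\label{conv:u}
For a unit $u$ modulo $n$, we denote by $o=o(u)$ its order and we put
$c=c(u):=\gcd(u-1,n)$. We write $n=ab$, where $b$ is the largest divisor of $n$
all of whose prime factors divide $c$. We call $u$ \emph{admissible} if
$o\mid b$ and if, in case $8\mid n$, also $u\equiv1\pmod4$.
\end{conv}

For an admissible $u$, let $f$ be given by \eqref{eq:f} with $v=u$. Let $X(n,u)$
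be the set $\Z/a\Z\times\Z/b\Z$ with the operation
\begin{equation}\label{eq:X}
(s,i)\cdot(t,j):=\big(u^{-f(i)}(t-u^i),\ j-f(i)\big).
\end{equation}

\begin{theor}\label{thm:Z}
Let $n$ be a positive integer.
\begin{itemize}
\item[1)] Up to isomorphism, the indecomposable cycle sets of size $n$ with a
Z-group permutation group are the $X(n,u)$ with $u$ admissible. They are all
uniconnected, and $\GG(X(n,u))\cong\Z/a\Z\rtimes\Z/b\Z$, where $1$ acts as
multiplication by $u$.
\item[2)] $X(n,u)\cong X(n,u')$ if and only if $u'=u^j$ for some
$j\equiv1\pmod{c(u)}$.
\item[3)] The number of isomorphism classes is
$\sum_u\gcd(o(u),c(u))/o(u)$, where $u$ runs over the admissible units.
\item[4)] If $n>1$, then $\mpl(X(n,u))=1+\min\{k\geq0: o(u)\mid c(u)^k\}$.
\end{itemize}
\end{theor}

\begin{proof}
For admissible $u$, put $A(n,u):=\Z/a\Z\rtimes B(b,u)$, where $\Z/a\Z$ is a
trivial left brace on which $g$ acts as $u$. Its multiplicative group is a
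Z-group. The derived subgroup is $\Z/a\Z$, because $u-1$ is a unit modulo $a$.
By \eqref{eq:semi} and Lemma \ref{lem:cyc},
\begin{equation}\label{eq:orbit}
\lambda_{(s,g^{\circ i})}(1,g)=(u^i,g^{\circ f(i)}).
\end{equation}
The span of this orbit projects onto both factors, whose sizes are coprime, so
the orbit is a transitive cycle base. In the coordinates
$(s,i)\leftrightarrow(s,g^{\circ i})$, the cycle set $X(A(n,u),(1,g),\{0\})$ is
exactly \eqref{eq:X}.

Now let $A$ be a left brace of size $n$ whose multiplicative group is a Z-group,
and let $x$ lie in a transitive cycle base. We claim that
$(A,x)\cong(A(n,u),(1,g))$ for a unique admissible $u$. By
\cite[Theorem 9.4.3]{Ha}, the derived subgroup $P$ of $(A,\circ)$ is a cyclic
Hall subgroup with cyclic quotient. A normal Hall subgroup is the only subgroup
of its order, so $P$ is an additive Hall subgroup and an ideal. Let $B$ be the
complementary additive Hall subgroup. By Lemma \ref{lem:semi}, $A=P\rtimes B$.
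Write $x=(x_1,g)$. By Lemma \ref{lem:cyc}, $g$ generates $(B,\circ)$ and
$(B,g)\cong(B(|B|,v),g)$ for a unique $v$.

The element $g$ acts on $(P,\circ)$ as the $w$-th power map, for a unique unit
$w$ modulo $|P|$. Since $P$ is the derived subgroup, $w-1$ is a unit as well. In
particular $|P|$ is odd. This action is an automorphism of the ring $P$. On
$P/P^2$ and on $P^2/P^3$ the two group laws agree, so $g$ acts on both as
multiplication by $w$. As it preserves products, it also acts on $P^2/P^3$ as
$w^2$. Hence $P^2=P^3$, so $P^2=0$ and $P$ is a trivial left brace. All
subgroups of $P$ are now $\lambda$-invariant, so $x_1$ generates $P$.

Let $u$ be congruent to $w$ modulo $|P|$ and to $v$ modulo $|B|$. Then $a=|P|$
and $b=|B|$. Moreover $u^b=1$, because $\lambda_g^b=\id$. So $u$ is admissible
and $(A,x)\cong(A(n,u),(1,g))$. The unit $u$ was constructed from $(A,x)$
without choices, and the construction applied to $(A(n,u),(1,g))$ returns $u$.
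This proves the claim.

1) The image of $\lambda$ on $A=A(n,u)$ is cyclic of order $o$, generated by
$\lambda_{(0,g)}$. So an element which fixes $x=(1,g)$ fixes its whole orbit and
lies in
\[
\Soc(A)=\Z/a\Z\times\langle g^{\circ o}\rangle.
\]
This is a cyclic normal subgroup, so all its subgroups are normal in
$(A,\circ)$. Hence the subgroup $K$ in Proposition \ref{prop:BCJ} is trivial,
and 1) follows from the claim.

2) By Lemma \ref{lem:cyc}, the unit attached to the element \eqref{eq:orbit} is
$u^{f(i)}$, and the values of $f$ are the residues congruent to $1$ modulo $c$.
Now apply Proposition \ref{prop:BCJ}.

3) By 2), the class of $u$ has $o/\gcd(o,c)$ elements.

4) Whenever the image of $\lambda$ is abelian, the stabilizer of $x$ is the
socle, and so $\Ret(X(A,x,\{0\}))=X(A/\Soc(A),\bar x,\{0\})$, where $\bar x$ is
the image of $x$. In our case $A/\Soc(A)$ is the quotient ring $\bar B$ of
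$B=B(b,u)$ of size $o$. Each further retraction factors out the annihilator.
Therefore $\Ret^{k+1}(X(n,u))$ is a singleton if and only if $\bar B^{k+1}=0$,
that is, $B^{k+1}\subseteq\langle g^{\circ o}\rangle$. By Lemma \ref{lem:cyc}
this means that $o\mid c^k$.
\end{proof}

\begin{ex}
All eight units modulo $20$ are admissible, and the only isomorphism between the
corresponding cycle sets is $X(20,3)\cong X(20,7)$. So there are seven classes.
The three with $u\equiv3\pmod4$ have a left brace with non-cyclic additive
group. This is the obstruction to the even case pointed out in \cite{Ca}.
\end{ex}

\section{The square-free case}

An indecomposable cycle set of square-free size need not be uniconnected, and
then its permutation group is not a Z-group. We classify all of these cycle
sets, starting from the following result of Ced\'o and Okni\'nski.

\begin{theor}[Theorems 1.1 and 4.1, \cite{CO}]\label{thm:CO}
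Let $X$ be an indecomposable cycle set of square-free size $n>1$. Then $n$ and
$|\GG(X)|$ have the same prime factors, the Sylow subgroups of $\GG(X)$ are
abelian, and $\Soc(\GG(X))$ is a non-trivial Hall subgroup.
\end{theor}

\begin{conv}
From now on $Y$ is an indecomposable cycle set, $Q:=\GG(Y)$, and $H$ is the
stabilizer in $Q$ of a point $y_0$. Permutations of $Y$ act on the free abelian
group $\Z Y$ with basis $(e_y)_{y\in Y}$.
\end{conv}

\begin{defin}
Let $d$ be coprime to $|Q|$. A \emph{frame of index $d$} on $Y$ is a family
$W=(W_y)_{y\in Y}$ of subgroups of index $d$ in $\Z Y$ such that
$W_{h(y)}=hW_y$ for all $h\in Q$. We put $P_W:=\Z Y/\bigcap_yW_y$, regarded as a
trivial left brace, and
\[
Y[W]:=\{(y,v): y\in Y,\ v\in\Z Y/W_y\},\qquad
(y,v)\cdot(z,w):=(y\cdot z,\ \sigma_y(w-e_y)).
\]
\end{defin}

The cycle sets $Y[W]$ are twisted extensions in the sense of Dietzel, and the
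next proposition is a normalized form of his theorem on coprime extensions
\cite{Di}. The fixed point argument in its proof is also taken from \cite{Di}.
The advantage of frames is that, as we shall see afterwards, they are complete
invariants.

\begin{prop}\label{prop:ext}
The set $Y[W]$ is an indecomposable cycle set with $\GG(Y[W])=P_W\rtimes Q$, and
$P_W$ is a Hall subgroup contained in the socle. Conversely, let $X$ be an
indecomposable cycle set, and $P$ a Hall subgroup of $\GG(X)$ contained in the
socle. Then $X\cong Y[W]$, where $Y$ is the set of $P$-orbits and $P_W\cong P$.
\end{prop}

\begin{proof}
The numbers $|P_W|$ and $d$ have the same prime factors, so $|P_W|$ is coprime
to $|Q|$. The left brace $P_W\rtimes Q$ acts faithfully and transitively on
$Y[W]$ by $(x,h)(z,w):=(h(z),x+hw)$. Put $\tau_{(y,v)}:=(e_y,\tau_y)$. These
elements generate the additive group by coprimality, and by \eqref{eq:semi}
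\[
\lambda_{(x,h)}(e_y,\tau_y)=(e_{h(y)},\tau_{h(y)}).
\]
The first part follows from Proposition \ref{prop:act}.

For the converse, $P$ is characteristic in the socle. So it is a normal Hall
subgroup, hence an ideal. By Lemma \ref{lem:semi}, $\GG(X)=P\rtimes Q$, where
for the moment $Q$ denotes the complementary additive Hall subgroup. It acts
transitively on $Y$. As $P$ lies in the socle, $\tau_x$ depends only on the
$P$-orbit $y$ of $x$, say $\tau_x=(t_y,\tau_y)$. The $t_y$ generate $(P,+)$, the
$\tau_y$ generate $(Q,+)$, and both families are $Q$-equivariant.

Let $Q_0$ be the stabilizer in $Q$ of an orbit $y_0$. The solvable group
$P\rtimes Q_0$ is transitive on $y_0$, and $|y_0|$ divides $|P|$. So each point
stabilizer contains a conjugate of the Hall subgroup $Q_0$. Hence $Q_0$ fixes a
point of $y_0$. The $Q$-orbit of this point gives a $Q$-equivariant section
$s:Y\to X$.

If $h\in Q$ acts trivially on $Y$, then it fixes all the $t_y$ and so
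centralizes $P$. It also fixes all the $s(y)$, and therefore all of $X$. Thus
$Q$ is faithful on $Y$, and by Proposition \ref{prop:act} the $\tau_y$ make $Y$
a cycle set with $\GG(Y)=Q$. Let $\theta:\Z Y\to P$ be the surjective
$Q$-homomorphism with $\theta(e_y)=t_y$, and let $W_y$ be the preimage of the
stabilizer of $s(y)$ in $P$. Then $W$ is a frame with
$\bigcap_yW_y=\ker\theta$. The bijection $(y,v)\mapsto\theta(v)(s(y))$
intertwines the two actions and the elements $\tau$, so it is an isomorphism
$Y[W]\to X$.
\end{proof}

An isomorphism $\alpha:Y\to Y'$ carries a frame $W$ to the frame $\alpha W$
given by $(\alpha W)_{\alpha(y)}:=\alpha(W_y)$.

\begin{prop}\label{prop:iso}
Let $W$ and $W'$ be frames of the same index on $Y$ and $Y'$. The isomorphisms
$Y[W]\to Y'[W']$ are exactly the maps
\[
(y,v)\mapsto(\alpha(y),\ \alpha(v+w_y)),
\]
where $\alpha:Y\to Y'$ is an isomorphism with $\alpha W=W'$, and the elements
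$w_y\in\Z Y/W_y$ satisfy $w_{h(y)}=hw_y$ for all $h\in Q$. In particular, if
$\Aut(Y)_W$ denotes the stabilizer of $W$, there is an exact sequence
\begin{equation}\label{eq:aut}
0\to(\Z Y/W_{y_0})^H\to\Aut(Y[W])\to\Aut(Y)_W\to1 .
\end{equation}
\end{prop}

\begin{proof}
The displayed maps are isomorphisms, since
$\alpha\sigma_y=\sigma_{\alpha(y)}\alpha$ and $\sigma_yw_z=w_{y\cdot z}$.

Conversely, let $F$ be an isomorphism and let
$\psi:P_W\rtimes Q\to P_{W'}\rtimes Q'$ be the induced isomorphism of left
braces. It preserves additive Hall subgroups, so $\psi(P_W)=P_{W'}$ and
$\psi(Q)=Q'$. The $P_W$-orbits are the fibres over $Y$. Hence $F$ induces an
isomorphism $\alpha:Y\to Y'$, and $\psi(h)=\alpha h\alpha^{-1}$ for $h\in Q$.
From $\psi(e_y,\tau_y)=(e_{\alpha(y)},\tau_{\alpha(y)})$ we see that $\psi$ is
induced by $\alpha$ on $P_W$ too. The image of $W_y$ is the kernel of the action
of $P_W$ on the fibre over $y$, so $\alpha W=W'$. Write
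$F(y,0)=(\alpha(y),\alpha(w_y))$. Compatibility with the action of $P_W$ gives
the formula for $F$, and compatibility with that of $Q$ gives $w_{h(y)}=hw_y$.

Finally, a family $(w_y)$ of this kind is determined by $w_{y_0}$, which can be
any element fixed by $H$. This gives \eqref{eq:aut}.
\end{proof}

We call a frame $W$ \emph{reduced} if $\Soc(Q)$ acts faithfully on $P_W$. By
\eqref{eq:semi}, this says that the socle of $P_W\rtimes Q$ is exactly $P_W$.
Let $\mathcal I(m)$ be a set of representatives of the indecomposable cycle sets
of size $m$, so that $N(m)=|\mathcal I(m)|$. Let $\kappa_d(Y)$ be the number of
$\Aut(Y)$-orbits on all frames of index $d$ on $Y$.

\begin{theor}\label{thm:sq}
Let $n>1$ be square-free. Let $d$ run over the divisors of $n$ greater than $1$,
let $Y$ run over $\mathcal I(n/d)$, and let $W$ run over representatives of the
$\Aut(Y)$-orbits of reduced frames of index $d$. Then the cycle sets $Y[W]$
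represent every indecomposable cycle set $X$ of size $n$ exactly once. Moreover,
$|\Aut(X)|$ divides $n$, and
\begin{equation}\label{eq:N}
N(n)=-\sum_{d\mid n,\ d>1}\mu(d)\sum_{Y\in\mathcal I(n/d)}\kappa_d(Y),
\end{equation}
where $\mu$ is the M\"obius function.
\end{theor}

\begin{proof}
By Theorem \ref{thm:CO}, $d$ is coprime to $|\GG(Y)|$ for every
$Y\in\mathcal I(n/d)$. Let $\nu(X)$ be the product of the primes dividing
$|\Soc(\GG(X))|$. It is a divisor of $n$ greater than $1$.

If $X\cong Y[W]$ with $W$ of index $d$, then $d\mid\nu(X)$, with equality
exactly when $W$ is reduced. Conversely, let $d\mid\nu(X)$. By Theorem
\ref{thm:CO}, the socle contains a Hall subgroup $P$ of $\GG(X)$ for the primes
dividing $d$. Proposition \ref{prop:ext} gives $X\cong Y[W]$. The index of $W$
divides $n$ and has the same prime factors as $|P|$, so it equals $d$. Taking
$d=\nu(X)$ and using Proposition \ref{prop:iso}, we obtain the first statement.
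The second follows from \eqref{eq:aut} by induction on $n$.

We have also shown that the inner sum in \eqref{eq:N} counts the
$X\in\mathcal I(n)$ with $d\mid\nu(X)$. So each $X$ contributes
$-\sum_{1<d\mid\nu(X)}\mu(d)=1$ to the right-hand side.
\end{proof}

\begin{rem}\label{rem:lines}
Each step of the recursion is a problem of linear algebra. A frame is determined
by $W_{y_0}$, which can be any $H$-invariant subgroup of index $d$. Let $\F_p^Y$
be the space of functions $Y\to\F_p$. For square-free $d$, giving $W_{y_0}$
amounts to giving an $H$-invariant line in $\F_p^Y$ for each prime $p\mid d$,
with $W_{y_0}$ as the common kernel of these lines.

The group $\Gamma:=\Aut(Y)Q\leq\Sym(Y)$ normalizes $Q$, so it acts on the
frames, and $Q$ acts trivially. Let $\hat H$ be the stabilizer of $y_0$ in
$\Gamma$. Since $\Gamma=\hat HQ$, the $\Aut(Y)$-orbits on frames are the orbits
of $\hat H$ on these tuples of lines. The groups needed at the next step are
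supplied by Propositions \ref{prop:ext} and \ref{prop:iso}.
\end{rem}

\section{Enumeration in the square-free case}

We now evaluate \eqref{eq:N}, first exactly for up to three primes and then
asymptotically in general. We write $[k]_p:=(p^k-1)/(p-1)$. For a subgroup $D$
of $\Sym(Y)$, let $\varepsilon_p(D)$ be the number of $D$-invariant lines in
$\F_p^Y$.

\begin{lemma}\label{lem:lines}
We have $\varepsilon_p(D)=\sum_\chi[k_\chi]_p$. Here $\chi$ runs over the
homomorphisms $D\to\F_p^\times$, and $k_\chi$ is the number of $D$-orbits whose
point stabilizers lie in $\ker\chi$. If $D$ has $k$ orbits, then
$\varepsilon_p(D)\leq|Y|p^k$.
\end{lemma}

\begin{proof}
Each invariant line lies in the eigenspace of a unique $\chi$, and this
eigenspace has dimension $k_\chi\leq k$. At most $|Y|$ eigenspaces are non-zero.
\end{proof}

Let $C_m:=X(m,1)$ be the cycle set $\Z/m\Z$ with $i\cdot j=j-1$. Its
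automorphisms are the translations, so $\hat H$ is trivial and
$\kappa_d(C_m)=\prod_{p\mid d}[m]_p$. For a prime $r$, Theorem \ref{thm:sq}
gives $\mathcal I(r)=\{C_r\}$. For distinct primes $q,r$ we then recover from
\eqref{eq:N} the known value \cite{DS}
\begin{equation}\label{eq:two}
N(qr)=[r]_q+[q]_r-1 .
\end{equation}

More precisely, a line spanned by a function $\varphi:\Z/r\Z\to\F_q$ gives the
frame on $C_r$ in which $W_j$ is the kernel of $e_i\mapsto\varphi(j-i)$. The
resulting cycle set $Y_\varphi$ is $\Z/r\Z\times\F_q$ with
\[
(i,s)\cdot(j,t)=(j-1,\ t-\varphi(j-i)).
\]
The frame is reduced if and only if $\varphi$ is not constant.

Let $D_\varphi$ consist of the functions in the span of the translates of
$\varphi$ which vanish at $0$. Define $\hat D_\varphi$ in the same way, after
adding the constant functions to the span. Any space $D$ of functions
$\Z/r\Z\to\F_q$ acts on $Y_\varphi$, with $\delta\in D$ acting by
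$(j,t)\mapsto(j,t+\delta(j))$. Suppose that exactly $z$ of the $r$ evaluation
forms $\delta\mapsto\delta(j)$ vanish on $D$, and that the others fall into
proportionality classes of sizes $m_1,\dots,m_k$. Then Lemma \ref{lem:lines}
gives
\begin{equation}\label{eq:eps}
\varepsilon_p(D)=[r+(q-1)z]_p+
\begin{cases}
(q-1)\sum_{i=1}^k[m_i]_p&\text{if }q\mid p-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Summing over the lines spanned by non-constant functions $\varphi$, we put
\[
T(p;q,r):=\sum_{\langle\varphi\rangle}
\frac{\varepsilon_p(D_\varphi)+(q-1)\,\varepsilon_p(\hat D_\varphi)}{q}.
\]

\begin{cor}\label{cor:three}
If $n$ is a product of three distinct primes, then
\[
N(n)=1+\sum_{p\mid n}\big([qr]_p-[p]_q[p]_r\big)+\sum_{(p,q,r)}T(p;q,r).
\]
In the first sum $q,r$ are the other two prime factors, and the second sum runs
over the six orderings of the prime factors.
\end{cor}

\begin{proof}
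The indecomposable cycle sets of size $qr$ are $C_{qr}$ and the $Y_\varphi$ with
$\varphi$ not constant, for both orderings of $q,r$. The $qr$ translations of
$\Z/r\Z\times\F_q$ are automorphisms of $Y_\varphi$, and by Theorem \ref{thm:sq}
there are no others. With $y_0=(0,0)$ we get $H=D_\varphi$ and
$\hat H=\hat D_\varphi$. The index of $H$ in $\hat H$ is $1$ or $q$, so
\[
\kappa_p(Y_\varphi)=\varepsilon_p(\hat H)
+\frac{\varepsilon_p(H)-\varepsilon_p(\hat H)}{q}.
\]
Now substitute in \eqref{eq:N}.
\end{proof}

\begin{ex}
Let $n=30$. In each of the six cases $1+x+\dots+x^{r-1}$ is irreducible over
$\F_q$. So the translates of a non-constant $\varphi$ span either all the
functions or those with sum zero. From \eqref{eq:eps} we find
\begin{align*}
T(2;3,5)&=120\cdot127, & T(2;5,3)&=30\cdot127,\\
T(3;2,5)&=30\cdot368, & T(3;5,2)&=4\cdot364+6196,\\
T(5;2,3)&=3\cdot158+3\cdot160, & T(5;3,2)&=2\cdot156+1406,
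\end{align*}
whose sum is $40414$. Hence
\[
N(30)=1+(32767+29524+3906)-(24+217+3751)+40414=102620 .
\]
By Theorem \ref{thm:Z}, only four of these cycle sets are uniconnected.
\end{ex}

For the asymptotic formula we need two lemmas. The first concerns the
uniconnected $Y$, which give the main term. The second shows that every other
$Y$ carries few frames. Below, $\ell$ always denotes a prime.

\begin{lemma}\label{lem:uni}
Let $m$ be square-free. The uniconnected cycle sets of size $m$ are the $X(m,u)$
with $u$ admissible, and these are pairwise non-isomorphic. The number of those
with a given value of $a$ is $\prod_{\ell\mid a}(\gcd(m/a,\ell-1)-1)$. For
$Y=X(m,u)$ the group $\hat H$ has order $a$, and each of its non-identity
elements has at most $3m/4$ cycles on $Y$.
\end{lemma}

\begin{proof}
A group of square-free order is a Z-group, so Theorem \ref{thm:Z} applies. Here
$c=b$, so $f=1$ and distinct admissible units give non-isomorphic cycle sets.
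Given $a$, the conditions on $u$ are that $u\equiv1$ modulo $b=m/a$, and that
$u\not\equiv1$ and $u^b\equiv1$ modulo each $\ell\mid a$. This gives the count.

By \eqref{eq:X}, the $m$ maps $(t,j)\mapsto(u^kt+su^j,j+k)$, with $s\in\Z/a\Z$
and $k\in\Z/b\Z$, are automorphisms of $Y$. By Theorem \ref{thm:sq} there are no
others. The group $Q$ consists of the maps $(t,j)\mapsto(u^kt+s,j+k)$. As $u-1$
is a unit modulo $a$, the two groups meet in the $b$ maps with $s=0$. Hence
$|\hat H|=|\Gamma:Q|=a$.

A non-identity $\gamma\in\hat H$ normalizes the regular group $Q$, and its fixed
points correspond to the elements of the proper subgroup $C_Q(\gamma)$. So it
has at most $m/2$ fixed points, and at most $3m/4$ cycles.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $X$ be an indecomposable cycle set of square-free size $m$ which is not
uniconnected. Then there are distinct prime factors $\ell,\ell'$ of $m$ such
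that a point stabilizer of $\GG(X)$ has at most
$m\big(\frac1\ell+\frac1{\ell'}-\frac1{\ell\ell'}\big)$ orbits on $X$.
\end{lemma}

\begin{proof}
By the proof of Theorem \ref{thm:sq}, we can write $X=Y[W]$ with $W$ of prime
index $\ell$. The stabilizer of $(y_0,0)$ is $S\rtimes H$, where $S$ is the
image of $W_{y_0}$ in $P_W$. At most $\ell$ of its orbits lie over each
$H$-orbit of $Y$. So if $Y$ is not uniconnected, we conclude by induction.

Otherwise $H$ is trivial and $S\neq0$. Then the stabilizer of $W_{y_0}$ in $Q$
has index $s>1$, and $s$ divides $|Y|=m/\ell$. The group $S$ acts trivially on
the $|Y|/s$ fibres with $W_y=W_{y_0}$, and transitively on each other fibre.
Hence it has $m\big(\frac1\ell+\frac1s-\frac1{\ell s}\big)$ orbits. This number
decreases with $s$, so any prime factor $\ell'$ of $s$ will do.
\end{proof}

\begin{theor}\label{thm:asy}
For square-free $n>1$, let $p=3$ if $3\mid n$, and otherwise let $p$ be the
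least prime factor of $n$. Put
\[
w(m):=\sum_{a\mid m}\prod_{\ell\mid a}\frac{\gcd(m/a,\ell-1)-1}{\ell}.
\]
Then, as $n\to\infty$ through the square-free integers,
\[
N(n)\sim w(n/p)\,\frac{p^{n/p}-1}{p-1}.
\]
\end{theor}

\begin{proof}
Let $k$ be the number of prime factors of $n$. If $k=1$, both sides equal $1$,
so let $k\geq2$. In decreasing order of $q^{1/q}$, the primes are
$3,2,5,7,11,\dots$. The first prime factor of $n$ in this order is $p$, so
\[
E=E(n):=\max_{q\mid n}q^{n/q}=p^{n/p}.
\]
Let $p'$ be the second one. Then $p,p'$ are the two least prime factors of $n$.
Put $\eta:=(p')^p/p^{p'}$. We have $\eta=8/9$ if $(p,p')=(3,2)$, and
$\eta\leq25/32$ if $p=2$. In the remaining cases $p<p'$ are odd, and
$(p'/p)^p\leq\mathrm e^{p'-p}$ gives
\begin{equation}\label{eq:eta}
\eta\leq(\mathrm e/p)^{p'-p}\leq(\mathrm e/3)^2<8/9 .
\end{equation}

Suppose that $k=2$ and $n\neq6$. Then $p<p'$, $w(p')=1$ and
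$[p]_{p'}/[p']_p\leq2\eta$. Moreover $\eta\to0$ as $p'\to\infty$. This is clear
for $p=2$, and for odd $p$ it follows from \eqref{eq:eta}, since $p$ or $p'-p$
is at least $p'/2$. So \eqref{eq:two} settles this case.

In general, for a prime $q\mid n$, put $m=n/q$ and write
$\sum_{Y\in\mathcal I(m)}\kappa_q(Y)=M_q+R_q$, where $M_q$ comes from the
uniconnected $Y$. This sum counts the $X\in\mathcal I(n)$ with $q\mid\nu(X)$.
Therefore
\begin{equation}\label{eq:sandwich}
M_p\leq N(n)\leq\sum_{q\mid n}(M_q+R_q).
\end{equation}
By Lemma \ref{lem:uni} there are at most $m$ uniconnected $Y$, so
$M_q\leq mq^m\leq mE$.

For three distinct primes $q,\ell,\ell'$ we have
\[
\frac1q+\frac1\ell+\frac1{\ell'}-\frac1{\ell\ell'}\leq\frac{41}{42}.
\]
Indeed, for the primes $2,3,5$ the left side is at most
$\frac{31}{30}-\frac1{15}$, and for any other triple it is at most
$\frac12+\frac13+\frac17$. By Lemmas \ref{lem:lines} and \ref{lem:rank}, and
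since $q^m\leq E$, it follows that
\[
R_q\leq m\,N(m)\,E^{\frac{41}{42}-\frac1q}.
\]

We claim that $N(n)\leq n^{2k}E(n)$ for all square-free $n>1$. This is clear for
$k=1$. For $k\geq2$, induction and the inequality $E(m)\leq E^{1/q}$ give
\begin{equation}\label{eq:R}
R_q\leq n^{2k-1}E^{41/42}.
\end{equation}
Then \eqref{eq:sandwich} yields $N(n)\leq2k\,n^{2k-1}E\leq n^{2k}E$. This proves
the claim, and with it \eqref{eq:R}.

Now let $k\geq3$. The least prime factor of $n$ is at most $n^{1/3}$, so
$E\geq2^{n^{2/3}}$. Also $pp'\leq n^{2/3}$, so for $q\neq p$
\begin{equation}\label{eq:Mq}
M_q\leq n\,(p')^{n/p'}=nE\,\eta^{n/(pp')}\leq nE\,(8/9)^{n^{1/3}}.
\end{equation}

It remains to compute $M_p$. Put $m=n/p$ and let $Y=X(m,u)$. By Remark
\ref{rem:lines}, $\kappa_p(Y)$ is the number of orbits of $\hat H$ on all the
$[m]_p$ lines of $\F_p^Y$. By Lemmas \ref{lem:lines} and \ref{lem:uni}, a
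non-identity element of $\hat H$ fixes at most $mE^{3/4}$ lines. So Burnside's
lemma gives $0\leq\kappa_p(Y)-[m]_p/a\leq mE^{3/4}$. Summing over $u$ with the
help of Lemma \ref{lem:uni}, we get
\begin{equation}\label{eq:Mp}
0\leq M_p-w(m)[m]_p\leq n^2E^{3/4}.
\end{equation}
Since $w(m)[m]_p\geq E/n$, the estimates \eqref{eq:sandwich}--\eqref{eq:Mp} give
\[
0\leq\frac{N(n)}{w(m)[m]_p}-1
\leq n^3E^{-1/4}+n^3(8/9)^{n^{1/3}}+n^{2k+1}E^{-1/42}.
\]
As $k\leq\log_2n$ and $E\geq2^{n^{2/3}}$, the right-hand side tends to $0$.
\end{proof}

Every multipermutation level occurs among the indecomposable cycle sets of
square-free size \cite[Section 5]{CO}. We end by observing that high levels are
rare.

\begin{cor}
Among the isomorphism classes of indecomposable cycle sets of square-free size
$n$, the proportion with multipermutation level at most $3$ tends to $1$ as
$n\to\infty$.
\end{cor}

\begin{proof}
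By the previous proof, $M_p/N(n)\to1$. The cycle sets counted by $M_p$ have the
form $Y[W]$ with $Y$ uniconnected, and $\mpl(Y)\leq2$ by Theorem \ref{thm:Z}.
Since $\Ret(Y[W])$ is a quotient of $Y$, its level is at most $2$.
\end{proof}

\end{document}
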